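\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hV}{\hat{\mathbf{V}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pc}{P_{c}}
\newcommand{\pmax}{P_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ee}{EE}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Regret Cannot Jump: An Elementary Proof of Robust
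Energy-Efficient Learning in MIMO--OFDM Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the no-regret guarantees obtained by
Mertikopoulos and Belmega for online energy efficiency maximization, with
exact or noisy feedback. The main observation is that regret is measured with
the true payoffs, so it can rise by only a bounded amount per frame, however
large the measurement errors are. A two-line deterministic inequality then
turns a bound in the mean into an almost sure one. The proof uses no martingale
limit theorem, concentration inequality or Borel--Cantelli argument. It
preserves the original constants, needs only errors of bounded variance, and
covers the step-sizes $\gamma/n^{\alpha}$ for every $\alpha\in(0,1)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} battery-powered transmitter has to choose its signal
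covariance before it knows the channel that the signal will meet, and the
feedback that it receives afterwards is rarely exact. Mertikopoulos and Belmega
\cite{MB} showed that projected gradient ascent overcomes both obstacles in
multi-antenna, multi-carrier (MIMO--OFDM) systems: in the long run, its average
energy efficiency is at least that of any fixed covariance. They proved this
first for perfect channel state information (CSI) \cite[Theorem~1]{MB}, and
then, both almost surely and in the mean, for feedback with unbounded errors
\cite[Theorem~2]{MB}.

Their proof has three layers. The objective is made concave by the
Charnes--Cooper transformation \cite{CC} and the theory of perspective
functions. The linearized regret is then bounded by Zinkevich's method
\cite{Zin}. The last and longest layer deals with the noise: a Borel--Cantelli
argument limits the size of the individual errors, and the strong law for
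martingale differences \cite[Theorem~2.18]{HH} controls their sum.

Short proofs are known for the second layer, such as the potential arguments of
Bansal and Gupta \cite{BG}. The same is true of bounds in the mean against a
fixed comparator, from Flaxman, Kalai and McMahan \cite{FKM} to the recent
heavy-tailed results of Liu \cite{Liu}. Almost sure guarantees, however, are
usually drawn from deeper results. The standard routes are tail estimates
summed over time \cite{CBL,RST} and convergence theorems for
(super)martingales \cite{HH,RS}; a recent lemma converting mean rates into
almost sure ones likewise rests on Doob's maximal inequality
\cite[Lemma~5]{YJLY}.

\subsection*{Summary of results and paper outline}

We prove both theorems without ever studying the sample paths of the noise.
Let $r_n$ be the positive part of the regret after $n$ frames. Since
$r_n\le r_{n-1}+L$ for a constant $L$, a large value of $r_T$ must be preceded
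by many large values. Quantitatively,
\begin{equation}\label{eq:area}
r_T^2\le 2L\sum_{n=1}^{T} r_n .
\end{equation}
The right-hand side is a sum of nonnegative terms, so first moments are enough
to control it almost surely. This replaces the third layer. The first layer is
replaced by a single division of the tangent inequality for the Shannon rate.
In the second layer we keep Zinkevich's one-step inequality and only shift the
potential so that the sum telescopes directly; no new idea is claimed there.

The principle that a slowly varying sequence needs only moment bounds is
classical. It underlies Rajchman's strong law \cite{Raj} and its refinements by
Davenport, Erd\H{o}s and LeVeque \cite{DEL} and Lyons \cite{Lyo}, where it is
implemented by interpolating along a subsequence. The squared positive part of
the regret is Blackwell's potential \cite{Bla}, and orthogonality of the errors
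is used to bound moments of the regret in \cite{GK}. Our contribution is to
apply the principle to the regret, whose increments are bounded even though the
errors are not, in a form \eqref{eq:area} that needs no subsequence.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:learning}
states the algorithm and its guarantees. The whole proof is in parts A and B of
the Appendix. Part C is independent of it: it gives an example which settles
how the mean bound of \cite{MB} must be read when the channel reacts to the
user.

\section{System Model and Problem Formulation}\label{sec:model}

A user transmits with $M$ antennas on $K$ subcarriers, with circuit power
$\pc>0$ and power budget $\pmax>0$. The available covariance profiles are
\[
\cQ=\{\bQ\succeq0:\ \bQ\text{ is block-diagonal with $K$ blocks of size $M$},\
\tr\bQ\le\pmax\}.
\]
Hermitian matrices carry the inner product $\ip{\bA}{\bQ}=\tr(\bA\bQ)$ and the
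associated Frobenius norm. Let $\bH_n$ be the block-diagonal effective channel
matrix in frame $n$, which incorporates noise and interference. The matrices
$\bH_n$ are uniformly bounded and otherwise arbitrary. The rate and the energy
efficiency in frame $n$ are
\[
R_n(\bQ)=\log\det(\bI+\bH_n\bQ\bH_n^{\dag}),
\qquad
\ee_n(\bQ)=\frac{R_n(\bQ)}{\pc+\tr\bQ}.
\]
If the user plays $\bQ_1,\bQ_2,\dotsc$, the regret against $\bQ\in\cQ$ and the
overall regret are
\[
\reg_{\bQ}(T)=\sum_{n=1}^{T}\big[\ee_n(\bQ)-\ee_n(\bQ_n)\big],
\qquad
\reg(T)=\max_{\bQ\in\cQ}\reg_{\bQ}(T).
\]
The policy has \emph{no regret} if $\limsup_{T\to\infty}\reg(T)/T\le0$.

\section{Online Learning}\label{sec:learning}

\subsection{The transmit policy}

Put $c=\pmax/(\pc+\pmax)$. The Charnes--Cooper variable $\bX$ of a profile
$\bQ$ is defined by the first identity below; taking traces gives the second:
\begin{equation}\label{eq:CC}
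\frac{\bQ}{\pc+\tr\bQ}=c\,\bX,
\qquad
\frac{1}{\pc+\tr\bQ}=\frac{1-c\tr\bX}{\pc}.
\end{equation}
This is a bijection, with inverse $\bQ=c\pc\bX/(1-c\tr\bX)$, from $\cQ$ onto
the compact convex set $\cX$ of block-diagonal matrices $\bX\succeq0$ with
$\tr\bX\le1$. Throughout, $\bX$ corresponds to $\bQ$ and $\bX_n$ to $\bQ_n$.

The tangent to $R_n$ at $\bQ_n$ is $\bQ\mapsto b_n+\ip{\bA_n}{\bQ}$, where
\[
\bA_n=\bH_n^{\dag}(\bI+\bH_n\bQ_n\bH_n^{\dag})^{-1}\bH_n,
\qquad
b_n=R_n(\bQ_n)-\ip{\bA_n}{\bQ_n}.
\]
In this notation, the ascent direction of \cite{MB} is
\begin{equation}\label{eq:V}
\bV_n=c\,\big(\bA_n-(b_n/\pc)\,\bI\big).
\end{equation}
It is a continuous function of the bounded pair $(\bH_n,\bQ_n)$, so
$\norm{\bV_n}\le V_0$ for some constant $V_0$. The user observes
$\hV_n=\bV_n+\bZ_n$, where $\bZ_n$ is a Hermitian error, and updates
\begin{equation}\label{eq:OGA}\tag{OGA}
\bX_{n+1}=\boldsymbol{\Pi}(\bX_n+\gamma_n\hV_n).
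\end{equation}
Here $\boldsymbol{\Pi}$ is the closest-point projection onto $\cX$, the
step-sizes $\gamma_n>0$ are deterministic and nonincreasing, and
$\bX_1\in\cX$ is arbitrary.

\subsection{Learning with perfect CSI}

We begin with exact feedback.

\begin{theorem}[{\cite[Theorem~1]{MB}}]\label{thm:exact}
If $\bZ_n=0$ for all $n$, then \eqref{eq:OGA} satisfies
\begin{equation}\label{eq:exact}
\reg(T)\le\frac{1}{\gamma_T}+\frac{V_0^2}{2}\sum_{n=1}^{T}\gamma_n .
\end{equation}
In particular, it has no regret whenever $\gamma_n\to0$ and
$n\gamma_n\to\infty$, and $\gamma_n=\gamma/\sqrt n$ gives
$\reg(T)\le\gamma^{-1}(1+\gamma^2V_0^2)\sqrt T$.
\end{theorem}

\begin{IEEEproof}
See part A of the Appendix.
\end{IEEEproof}

\subsection{Learning under uncertainty}

For noisy feedback, we assume that the errors are unbiased and have bounded
variance:
\begin{gather}
\ex[\bZ_n\mid\bX_1,\dotsc,\bX_n,\bZ_1,\dotsc,\bZ_{n-1}]=0,
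\label{eq:H1}\tag{H1}\\
\sigma^2:=\sup\nolimits_n\ex\norm{\bZ_n}^2<\infty .
\label{eq:H2}\tag{H2}
\end{gather}
Hypothesis \eqref{eq:H1} is the martingale-difference property used in the
proof of \cite[Theorem~2]{MB}.\footnote{The formula displayed in \cite{MB} is
$\ex[\hV_n\mid\bQ_{n-1}]=0$. The surrounding text and the proof show that it is
the error which is meant to have zero mean given the past.}
Hypothesis \eqref{eq:H2} is weaker than the tail condition imposed there,
namely $\prob(\norm{\bZ_n}\ge z)\le B/z^{\beta}$ with $\beta>2$: integrating
that condition gives $\sigma^2\le1+2B/(\beta-2)$. We write
\[
\hat V_0^2=\sup\nolimits_n\ex\norm{\hV_n}^2<\infty,
\qquad
G_T=\frac{1}{\gamma_T}+\frac{\hat V_0^2}{2}\sum_{n=1}^{T}\gamma_n .
\]

The channel may be random and may react to the user. We call it
\emph{oblivious} if \eqref{eq:H1} still holds when the entire sequence
$(\bH_k)_{k\ge1}$ is added to the conditioning. Every sequence fixed in
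advance is oblivious, however irregular it is.

\begin{theorem}\label{thm:noisy}
Assume \eqref{eq:H1} and \eqref{eq:H2}, and let $\gamma_n=\gamma/n^{\alpha}$
with $\gamma>0$ and $0<\alpha<1$. Then:
\begin{enumerate}
\item[(a)] $\ex[\reg_{\bQ}(T)]\le G_T$ for every $\bQ\in\cQ$, and
$\ex[\reg(T)]\le G_T$ if the channel is oblivious;
\item[(b)] $\ex[\max\{\reg(T),0\}]\le G_T+2\sigma\sqrt T$ for every channel;
\item[(c)] almost surely, \eqref{eq:OGA} has no regret, whether or not the
channel is oblivious.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See part B of the Appendix.
\end{IEEEproof}

Parts (a) and (c) are the two conclusions of \cite[Theorem~2]{MB}, and (b) is
the step that leads to (c). We add two comments.

\paragraph{Step-sizes and error tails}
The original theorem requires $\alpha>2/\beta$, which suggests that heavy tails
call for rapidly decaying steps. This restriction comes from the
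Borel--Cantelli argument and disappears with it. In particular, $\alpha=1/2$ is
always allowed, and it gives mean regret $O(\sqrt T)$.

\paragraph{Reactive channels}
The derivation of the mean bound in \cite{MB} takes expectations with the
comparator held fixed, so what it establishes is statement (a). One might hope
for $\ex[\reg(T)]\le G_T$ even when the best comparator depends on the errors.
That statement is false, so the distinction made in (a) is unavoidable:

\begin{proposition}\label{prop:example}
There are a bounded reactive channel, uniformly bounded errors satisfying
\eqref{eq:H1}, parameters $\gamma>0$ and $\alpha\in(0,1)$, and a horizon $T$
such that \eqref{eq:OGA}, started from uniform power allocation, has
$\ex[\reg(T)]>G_T$.
\end{proposition}

\begin{IEEEproof}
See part C of the Appendix.
\end{IEEEproof}

Bounded errors satisfy the tail condition for every $\beta$, so the example
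also meets the requirement $\alpha>2/\beta$.

\section{Conclusions and Perspectives}

The guarantees of \cite{MB} follow from a tangent inequality, a telescoping sum
and the fact that regret cannot jump. The last step uses nothing about the
algorithm: with bounded payoffs, any policy whose positive regret has mean
$O(T^{\omega})$ for some $\omega<1$ has no regret almost surely. The price of
this economy is the almost sure rate. Our argument gives
$\reg(T)\le O(T^{\theta})$ for each $\theta>(1+\omega)/2$, an exponent that
martingale methods can improve; no such rate is asserted in \cite{MB}.

\appendix[Technical Proofs]

We use two standard facts from convexity: $\log\det$ is concave on positive
definite matrices, and projecting a point onto a closed convex set does not
increase its distance to any point of that set. Also, for $\bX,\bX'\in\cX$ we
have $\norm{\bX}\le\tr\bX\le1$ and $\ip{\bX}{\bX'}\ge0$, so
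$\norm{\bX-\bX'}^2\le2$.

\subsection{No regret with perfect CSI}

We allow arbitrary errors for the moment, so that one computation serves both
theorems. Fix $\bQ\in\cQ$. By concavity, $R_n(\bQ)\le b_n+\ip{\bA_n}{\bQ}$.
Dividing by $\pc+\tr\bQ$ and using \eqref{eq:CC} and \eqref{eq:V}, we get
$\ee_n(\bQ)\le b_n/\pc+\ip{\bV_n}{\bX}$, with equality at $\bQ=\bQ_n$. Hence
\begin{equation}\label{eq:tangent}
\ee_n(\bQ)-\ee_n(\bQ_n)\le\ip{\bV_n}{\bX-\bX_n}.
\end{equation}

Let $S_n=1-\frac12\norm{\bX-\bX_n}^2\in[0,1]$ and $\gamma_0=\gamma_1$.
Expanding $\norm{\bX-\bX_{n+1}}^2\le\norm{\bX-\bX_n-\gamma_n\hV_n}^2$ gives
\[
\ip{\hV_n}{\bX-\bX_n}-\frac{\gamma_n}{2}\norm{\hV_n}^2
\le\frac{S_{n+1}-S_n}{\gamma_n}
\le\frac{S_{n+1}}{\gamma_n}-\frac{S_n}{\gamma_{n-1}} .
\]
The right-hand sides for $n=1,\dotsc,T$ add up to at most $1/\gamma_T$. By
\eqref{eq:tangent} and $\bV_n=\hV_n-\bZ_n$, we conclude that on every sample
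path and for all $\bQ\in\cQ$,
\begin{equation}\label{eq:master}
\reg_{\bQ}(T)\le\frac{1}{\gamma_T}
+\frac12\sum_{n=1}^{T}\gamma_n\norm{\hV_n}^2
+\sum_{n=1}^{T}\ip{\bZ_n}{\bX_n-\bX}.
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
Setting $\bZ_n=0$ in \eqref{eq:master} gives \eqref{eq:exact}. Its two terms
are $o(T)$ when $T\gamma_T\to\infty$ and $\gamma_n\to0$, respectively. The last
claim follows from $\sum_{n\le T}n^{-1/2}\le2\sqrt T$.
\end{IEEEproof}

\subsection{The case of imperfect CSI}

\begin{IEEEproof}[Proof of Theorem \ref{thm:noisy}]
(a) For fixed $\bQ$, the last sum in \eqref{eq:master} has mean zero by
\eqref{eq:H1}. For an oblivious channel, the same holds when $\bQ$ is a
maximizer of $\sum_{n\le T}\ee_n$, chosen as a measurable function of
$\bH_1,\dotsc,\bH_T$.

(b) Let $r_T=\max\{\reg(T),0\}$ and $r_0=0$. Since $\norm{\bX}\le1$,
\eqref{eq:master} yields
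\[
r_T\le\frac{1}{\gamma_T}+\frac12\sum_{n=1}^{T}\gamma_n\norm{\hV_n}^2
+\bigg|\sum_{n=1}^{T}\ip{\bZ_n}{\bX_n}\bigg|
+\bigg\|\sum_{n=1}^{T}\bZ_n\bigg\| .
\]
When either of the last two terms is squared, the cross terms have mean zero by
\eqref{eq:H1}. Each therefore has mean square at most $\sigma^2T$, and so mean
at most $\sigma\sqrt T$. This proves (b).

(c) By (b), $\ex[r_n]=O(n^{\omega})$ with $\omega=\max\{\alpha,1-\alpha\}<1$.
Fix $\theta$ with $(1+\omega)/2<\theta<1$. The nonnegative series
$W=\sum_{n\ge1}r_n/n^{2\theta}$ has finite mean, so it is finite almost surely.

By \eqref{eq:tangent}, one frame adds at most $L=\sqrt2\,V_0$ to each
$\reg_{\bQ}$. Thus $r_n-r_{n-1}\le L$, and
\[
r_n^2-r_{n-1}^2\le2r_n(r_n-r_{n-1})\le2Lr_n .
\]
Summing over $n$, we obtain for all $T$
\[
r_T^2\le2L\sum_{n=1}^{T}r_n\le2LW\,T^{2\theta}.
\]
As $\theta<1$, it follows that $r_T/T\to0$ almost surely.
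\end{IEEEproof}

\subsection{A reactive channel}

\begin{IEEEproof}[Proof of Proposition \ref{prop:example}]
Take two single-antenna subcarriers and $\pc=\pmax=1$, so that $c=1/2$ and
$\bQ=\bX$ whenever $\tr\bX=1$. Let $m=108$ and $T=m^3$, and let $\eps_n$ be
independent uniform signs. We arrange that
$\bX_n=\diag(\frac12+\frac{y_n}{m},\frac12-\frac{y_n}{m})$ for an
integer-valued walk $y_n\in[-m/2,m/2]$ with $y_1=0$. For $n>T$ put
$\bH_n=\bZ_n=0$. For $n\le T$ there are two cases.
\begin{itemize}
\item If $|y_n|<m/2$, put $\bH_n=0$ and
$\bZ_n=\eps_n\diag(1,-1)/(m\gamma_n)$. Then $y_{n+1}=y_n+\eps_n$.
\item If $|y_n|=m/2$, one subcarrier is unused. Put $\bZ_n=0$. If $\eps_n=-1$,
put $\bH_n=0$, so the walk stays in place. If $\eps_n=1$, give the unused
subcarrier power gain $4/(m\gamma_n)$ and the other one gain $0$. Up to the
order of the entries, $\bX_n+\gamma_n\bV_n=\diag(1,2/m)$, whose projection is
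$\diag(1-1/m,1/m)$. The walk thus moves one step inward.
\end{itemize}
The channel and the errors are bounded, \eqref{eq:H1} holds, and the law of the
walk does not depend on $\gamma$ or $\alpha$. Both cases give
$\ex\norm{\hV_n}^2=2/(m\gamma_n)^2$, so
\begin{equation}\label{eq:upper}
\gamma\,G_T\le T^{2\alpha}(1+T/m^2)=T^{2\alpha}(m+1).
\end{equation}

Let $N_{\pm}$ count the departures from $\pm m/2$ in the first $T$ frames, and
let $\nu=\ex[N_++N_-]$. The mean number of frames spent at the endpoints is
$2\nu$. An interior step increases $y_n^2$ by $1$ on average, and a departure
decreases it by $m-1$. Hence $T-(m+1)\nu=\ex[y_{T+1}^2]\in[0,m^2/4]$, which
gives $m^2-2m\le\nu\le m^2$. Next,
\[
N_+-N_-=\sum_{n\le T}\eps_n-\sum_{n\le T:\,|y_n|=m/2}\eps_n-y_{T+1}.
\]
The first sum has second moment $T$ and fourth moment at most $3T^2$, so its
mean absolute value is at least $\sqrt{T/3}=6m$ by H\"older's inequality. The
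second sum has mean square $2\nu\le2m^2$. Therefore
$\ex|N_+-N_-|\ge6m-\sqrt2\,m-m/2\ge4m$, and
\[
2\ex[\max\{N_+,N_-\}]=\nu+\ex|N_+-N_-|\ge m(m+2).
\]

The user's rate is zero in every frame. Full power on one fixed subcarrier earns
at least $\frac12\log(1+\frac{4}{m\gamma})$ each time that this subcarrier is
switched on. Consequently,
\[
\gamma\ex[\reg(T)]\ge(m+2)\,\frac{m\gamma}{4}
\log\Big(1+\frac{4}{m\gamma}\Big).
\]
The right-hand side tends to $m+2$ as $\gamma\to\infty$, whereas the bound
\eqref{eq:upper} tends to $m+1$ as $\alpha\to0$. A large $\gamma$ and a small
$\alpha>0$ thus give $\ex[\reg(T)]>G_T$.
\end{IEEEproof}

\end{document}
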